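# THE SHARP UNIQUENESS CLASS FOR SINGULAR CONTROL IN A CONE

Claude

*Autonomous unpublished manuscript*

We consider the minimization of

$$\mathbb E\int_{[0,\infty)}e^{-\beta s}[\ell(X_s)\,ds+h(dY_s)] \tag{0.1}$$

over controls $Y$ with increments in a cone $\mathbb Y$ that keep $X=x+B+GY$ in a cone $\mathbb X$, where $B$ is a Brownian motion with drift $b$ and covariance $\Sigma$. We determine the conditions at infinity under which the equation

$$[(\mathcal L+\beta)u-\ell]\vee\mathcal H(Du)=0, \tag{0.2}$$

with the state constraint boundary condition, singles out the value function. Polynomial growth, assumed in earlier work, is replaced by a bound along one ray $t\xi$. The optimal exponential rate in this bound is

$$\lambda^*=\inf\{p\cdot\xi:\ p\in(G\mathbb Y)^*,\ \tfrac12p\cdot\Sigma p+b\cdot p\ge\beta\}.$$

For polyhedral $G\mathbb Y$, growth $o(e^{\lambda^*t})$ is allowed and growth $O(e^{\lambda^*t})$ is not. We give a necessary and sufficient condition for uniqueness below this threshold, and identify the additional condition at infinity that is needed when costless controls destroy uniqueness. The noise may be arbitrarily degenerate, the cones need not be pointed, and $\ell$ need not be comparable to a power of $|x|$.

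**1. Introduction.** This paper concerns uniqueness for the Hamilton–Jacobi–Bellman equation of a singular control problem in a convex cone. Solutions are nonnegative and are understood in the viscosity sense [7]. As in Soner [15], the state constraint is expressed by imposing the supersolution inequality on the boundary. A solution can differ from the value function because it grows too fast, or because it records a terminal cost that the controller can reach by sending the state to infinity for free. We give sharp conditions that exclude both possibilities.

The closest earlier result is Theorem 2.1 of Atar and Budhiraja [2]. It assumes pointed cones and a running cost comparable to a power of $|x|$. It also assumes either nondegenerate covariance or a drift with a positive component in a given direction. Among solutions of polynomial growth, it shows that the value function is the only one if $h$ is coercive, the only one with compact level sets if $\ell$ is unbounded, and the largest one if $\ell$ is bounded.

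Atar, Budhiraja and Williams [3] later treated bounded convex domains with $G\mathbb Y=\mathbb R^k$, and proved that uniqueness is then equivalent to $\inf\mathcal H<0$. They allow variable coefficients and costs of either sign, which we do not. Related work includes existence of optimal controls [6], comparison theorems for regime switching [16] and for reflection control [5], dynamic programming for singular control [8], and computational methods for queueing applications [1]. We know of no later result that enlarges the uniqueness class of [2] for (0.2).

Theorem 2.1 below removes the nondegeneracy and pointedness assumptions of [2], and replaces polynomial growth by the optimal exponential rate. It also gives the counterpart for cones of the criterion of [3]: the costless directions must contain no line and must meet $\mathbb X$ only at the origin. When they do meet $\mathbb X$ elsewhere, it characterizes the value function by its behavior at infinity, including the case of bounded $\ell$. Examples show that neither half of our hypothesis on $\ell$ can be dropped. For nonpolyhedral $G\mathbb Y$ we find the exponential rate but not the subexponential correction to it, and we show that such a correction can occur.

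The proof has two main steps. The first is a Phragmén–Lindelöf argument, which shows that a subsolution growing below the threshold is bounded by a multiple of $1+\ell$. Its barrier is combined with jumps along faces of the control cone, which leave the dominant exponentials unchanged. The second step approximates such a subsolution by *bounded* classical subsolutions. After that, verification needs no moment estimates on the control, and comparison needs no doubling of variables.

Several ingredients are borrowed. The representation of a value function by smooth subsolutions goes back to Fleming and Vermes [9], and the mollification of subsolutions is familiar from Krylov [14]. We use the bump construction of Perron's method [7], and strict subsolutions as in [3, 7, 12]. Deducing equality of the weak and strong values from a Perron argument is in the spirit of [4].

Section 2 states the result and gives the examples, and Section 3 specializes it to stochastic networks. Section 4 collects preliminary estimates. Sections 5, 6 and 7 treat solvability, growth and uniqueness, respectively.

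We write $S^o$ for the interior of $S$, $S^*=\{p:p\cdot z\ge0\text{ for all }z\in S\}$, and $|f|_t^*=\sup_{s\le t}|f(s)|$. RCLL means right-continuous with left limits. The letter $C$ denotes constants that may change from line to line.

**2. Setting and main result.** A *system* is a filtered probability space satisfying the usual conditions, together with a $k$-dimensional Brownian motion $B$ relative to its filtration. Here $B_0=0$, the drift is $b$, and the covariance $\Sigma$ is any nonnegative definite matrix. Let $G$ be a $k\times d$ matrix. The sets $\mathbb X\subset\mathbb R^k$, $\mathbb Y\subset\mathbb R^d$ and $\mathbb U=G\mathbb Y$ are closed convex cones, and

$$\mathbb U^o\cap\mathbb X^o\ne\varnothing. \tag{2.1}$$

Let $\beta>0$, and let $h:\mathbb Y\to[0,\infty)$ be continuous, convex and positively homogeneous. The running cost $\ell:\mathbb X\to[0,\infty)$ satisfies

$$1+\ell(x')\le e^{\omega(|x'-x|)}(1+\ell(x)),\qquad x,x'\in\mathbb X, \tag{2.2}$$

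for a nondecreasing function $\omega\ge0$ with

$$\omega(0+)=0,\qquad \omega(r)=o(r)\ \text{ as }r\to\infty. \tag{2.3}$$

Examples are nonnegative Lipschitz functions, their positive powers, and $e^{\sqrt{|x|}}$. These assumptions are in force throughout.

DEFINITION 2.1 (*Admissible control*). A control admissible for $x\in\mathbb X$ is an adapted RCLL process $Y$ of locally bounded variation, with $Y_{0-}=0$ and increments in $\mathbb Y$, such that almost surely $X_t=x+B_t+GY_t\in\mathbb X$ for all $t\geq 0$.

Its cost $J(x,Y)$ is (0.1), where $h(dY)=h(dY/d|Y|)\,d|Y|$. This measure is subadditive in $Y$, since $h$ is subadditive. Let $\overline V(x)$ be the infimum of $J(x,Y)$ over all systems and admissible controls. Let $V(x)$ be the infimum over admissible controls adapted to the completed filtration of $B$. Clearly $\overline V\le V$. In (0.2),

$$\mathcal L=-\tfrac12\operatorname{trace}(\Sigma D^2)-b\cdot D,\qquad \mathcal H(p)=\sup_{y\in\mathbb Y:\,|Gy|=1}[-Gy\cdot p-h(y)].$$

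The function $\mathcal H$ is finite, convex and Lipschitz. The set

$$K=\{\mathcal H\le0\}=\{p:Gy\cdot p+h(y)\ge0\text{ for all }y\in\mathbb Y\}$$

is closed and convex, contains $0$, and has interior $\{\mathcal H<0\}$.

DEFINITION 2.2 (*Constrained viscosity solution*). A continuous $u:\mathbb X\to[0,\infty)$ is a *subsolution* if

$$[\beta u(x)+\mathcal L\varphi(x)-\ell(x)]\vee\mathcal H(D\varphi(x))\le0$$

whenever $\varphi\in C^2(\mathbb R^k)$ and $u-\varphi$ has a local maximum at $x\in\mathbb X^o$. It is a *supersolution* if the same expression is nonnegative whenever $u-\varphi$ has a local minimum, relative to $\mathbb X$, at $x\in\mathbb X$. It is a *solution* if it is both.

Fix any nonzero $\xi\in\mathbb U^o\cap\mathbb X^o$, and set

$$\Lambda(p)=\tfrac12p\cdot\Sigma p+b\cdot p,\qquad \lambda^*=\inf\{p\cdot\xi:p\in\mathbb U^*,\ \Lambda(p)\ge\beta\}, \tag{2.4}$$

with $\inf\varnothing=\infty$. On $\mathbb U^*$, the quantity $p\cdot\xi$ is at least a positive multiple of $|p|$. Hence $\lambda^*>0$, and the infimum is attained if it is finite.

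DEFINITION 2.3 (*Subcritical growth*). A function $u:\mathbb X\to[0,\infty)$ is *subcritical* if one of the following holds:

(a) $\liminf_{t\to\infty}e^{-\lambda t}u(t\xi)=0$ for some $\lambda\in(0,\lambda^*)$;

(b) $\mathbb U$ is polyhedral, $\lambda^*<\infty$, and $\liminf_{t\to\infty}e^{-\lambda^*t}u(t\xi)=0$;

(c) $\lambda^*=\infty$.

By convex duality, $K^*$ is the cone of *costless directions*, that is, of limits of sequences $Gy_n$ with $h(y_n)\to0$. It contains no line if and only if $\inf\mathcal H<0$. Put

$$\gamma(z)=\max\{-p\cdot z:p\in K,\ |p|\le1\},\qquad \mathbb F=\mathbb X\cap K^*=\{z\in\mathbb X:\gamma(z)=0\}.$$

An *escape sequence* for $u$ is a sequence $x_n\in\mathbb X$ with $|x_n|\to\infty$ along which $u+\gamma$ is bounded. Subsolutions are nondecreasing in the directions of $\mathbb F$ (Lemma 4.3), so the limits in (2.6) below exist in $[0,\infty]$.

THEOREM 2.1. (i) Solvability. *We have $V=\overline V\le C(1+\ell)$. The function $\log(1+V)$ is uniformly continuous, and $V$ is a subcritical solution.*

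(ii) Maximality. *Every subcritical subsolution is at most $V$.*

(iii) Sharpness. *If $\lambda^*<\infty$, there is a solution $u\ge V$, $u\ne V$, with $u(t\xi)=O(e^{\lambda^*t})$.*

(iv) Characterization. *Let $\inf\mathcal H<0$. A solution $u$ equals $V$ if and only if it is subcritical and*

$$\liminf_{n\to\infty}[u(x_n)-V(x_n)]\ge0\quad\text{for every escape sequence for }u. \tag{2.5}$$

*In particular, a subcritical solution with $u(x)+\gamma(x)\to\infty$ as $|x|\to\infty$ equals $V$. If $\mathbb X$ and $K$ are polyhedral, (2.5) can be replaced by*

$$\lim_{t\to\infty}u(x+tf)\ge\lim_{t\to\infty}V(x+tf),\qquad x\in\mathbb X,\ f\in\mathbb F\setminus\{0\}. \tag{2.6}$$

(v) Uniqueness. *Suppose $V\not\equiv0$. Then $V$ is the only subcritical solution if and only if $\inf\mathcal H<0$ and $\mathbb F=\{0\}$.*

If $V\equiv0$, uniqueness follows from (ii). If $\inf\mathcal H\ge0$, every subsolution is a solution, and $V$ is distinguished by (ii).

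REMARK 2.1. Conditions (2.8) and (2.9) of [2] imply (2.2) and (2.3) here. Condition (2.2) of [2] implies $\inf\mathcal H<0$. Condition (2.11) of [2] implies $\mathcal H(0)<0$, and hence $\mathbb F=\{0\}$. Thus parts (ii)–(iv) of Theorem 2.1 of [2] hold without the nondegeneracy condition (2.10) of that paper, and with subcritical growth in place of polynomial growth. The solution in (iii) satisfies (2.5), so the growth condition in (iv) cannot be relaxed to $O(e^{\lambda^*t})$.

REMARK 2.2. In the following examples, $G=I$, $\mathbb Y=\mathbb X$ and $\beta=1$.

(a) *Polyhedrality is needed at the critical rate.* For $x\in\mathbb R^4$ write $r=(x_2^2+x_3^2)^{1/2}$. Take $\mathbb X=\{x_1\ge r,\ x_4\ge0\}$, $\Sigma=I$, $b=0$, $\ell=h=0$ and $\xi=(1,0,0,1)$. Then $V=0$, $K=\mathbb U^*=\mathbb X$ and $\lambda^*=1$. Let $u=I_0(x_1+r)$, where $I_0$ is the modified Bessel function. For $r>0$ we have $Du\in K$ and, since $2r\le x_1+r$,

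$$\tfrac12\Delta u=I_0''+\frac{I_0'}{2r}\ge I_0''+\frac{I_0'}{x_1+r}=u.$$

No test function touches $u$ from above at an interior point with $r=0$, so $u$ is a subsolution. A test function touching from below has $\mathcal H(D\varphi)\ge-\partial_4\varphi\ge0$. Thus $u$ is a solution and $u>V$, although $u(t\xi)\sim e^t/\sqrt{2\pi t}$.

(b) *The condition $\omega(r)=o(r)$ cannot be replaced by polynomial growth of $\ell$.* Take $\mathbb X=\mathbb R_+^2$, $\Sigma=0$, $b=(1,0)$, $h(y)=(y_1+y_2)/60$, and

$$u=\frac{x_2^2e^{x_1}}{x_2^2+e^{x_1}},\qquad \ell=u-\partial_1u=\frac{x_2^2e^{2x_1}}{(x_2^2+e^{x_1})^2}.$$

Both functions are at most $x_2^2$. Also $\log(1+\ell)$ is Lipschitz, because $|\partial_1\ell|\le2\ell$ and $|\partial_2\ell|\le2\sqrt\ell$. Since $Du$ has nonnegative entries and $b\in\mathbb X$, the function $u$ is a solution. Starting at $(0,1)$, follow the path $X_t=(t,4e^{3t/4})$. The control cost is $1/4$, and the running cost is at most $1/8$ because $\ell\le e^{2x_1}/x_2^2$. Hence $V(0,1)\le3/8<1/2=u(0,1)$, although $h$ is coercive.

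(c) *The condition $\omega(0+)=0$ cannot be dropped.* Take $\mathbb X=\mathbb R^2_+$, $B=0$ and $h=0$. Let $\ell$ be continuous with values in $[0,1]$, equal to $1$ for $x_1\ge1$, and zero at the points $(1-1/n,n)$. Then $V=\mathbf 1_{\{x_1\ge1\}}$ is discontinuous.

**3. Stochastic networks.** Consider the workload formulation of a Brownian network with nonnegative linear costs ([10]; see also Section 3 of [2]). Here $\mathbb X$ is polyhedral, $\mathbb Y=\mathbb R^d_+$, $h$ is linear and $\ell$ is piecewise linear. Under (2.1) alone, Theorem 2.1 therefore applies with the critical rate included and with the ray condition (2.6). The covariance may be singular, and some holding costs may vanish.

In this setting $K^*=\{Gy:y\in\mathbb Y,\ h(y)=0\}$. Thus (v) asks that the combinations of free controls contain no line and no nonzero vector of $\mathbb X$. This can hold when $h$ is not coercive. An example is $\mathbb X=\mathbb R^2_+$, with $G$ having columns $(1,0)$ and $(-1,1)$, and $h(y)=y_1$.

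If $\mathbb U=\mathbb R_+^k$, convexity of $\Lambda$ gives $\lambda^*=\min_i\xi_i\lambda_i$. Here $\lambda_i$ is the positive root of $\frac12\Sigma_{ii}\lambda^2+b_i\lambda=\beta$, or $\infty$ if there is none. In particular, the threshold does not depend on the correlations.

**4. Preliminary results.** Rescaling $\xi$ does not change Definition 2.3, so from now on $|\xi|=1$. Choose $\hat y\in\mathbb Y$ with $G\hat y=\xi$. Choose $\kappa\ge1$ such that the closed ball with center $\xi$ and radius $1/\kappa$ lies in $\mathbb U^o\cap\mathbb X^o$. The function

$$c(z)=\inf\{h(y):y\in\mathbb Y,\ Gy=z\},\qquad z\in\mathbb U,$$

is finite, convex and positively homogeneous, and hence bounded on that ball. Thus

$$z+\kappa s\xi\in\mathbb U\cap\mathbb X,\qquad c(z+\kappa s\xi)\le Cs,\qquad\text{for } |z|\le s. \tag{4.1}$$

In particular, $Y^0_t=\kappa|B|^*_t\,\hat y$ is admissible for every $x$, and its state process satisfies $|X_t-x|\le(1+\kappa)|B|_t^*$. We shall use the standard fact that, for some $\varepsilon_0>0$,

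$$\mathbb E\sup_{t\ge0}\exp(\varepsilon_0|B|_t^*-\beta t/2)<\infty. \tag{4.2}$$

LEMMA 4.1. *We have $V(x)\le J(x,Y^0)\le C(1+\ell(x))$. If $Y$ is admissible for $x$, $x'\in\mathbb X$ and $|x'-x|\le r$, then $Y'=Y+\kappa r\hat y$ is admissible for $x'$, and*

$$\beta^{-1}+J(x',Y')\le e^{\omega((1+\kappa)r)}[\beta^{-1}+J(x,Y)]+\kappa rh(\hat y). \tag{4.3}$$

*Consequently, $\log(1+V)$ is uniformly continuous.*

PROOF. The first assertion follows from (2.2), (2.3) and (4.2). The state process for $(x',Y')$ is that for $(x,Y)$ translated by $x'-x+\kappa r\xi$. This vector lies in $\mathbb X$ by (4.1), and has norm at most $(1+\kappa)r$. So (2.2) and subadditivity give (4.3). Taking the infimum over $Y$ and exchanging $x$ and $x'$ proves the last assertion. □

LEMMA 4.2. *$V$ is a subsolution.*

PROOF. Suppose $V-\varphi$ has a local maximum, equal to zero, at $x\in\mathbb X^o$. For $y\in\mathbb Y$ and small $t>0$, an initial jump shows that $V(x)\le V(x+tGy)+th(y)$. Hence $Gy\cdot D\varphi(x)+h(y)\ge0$, that is, $D\varphi(x)\in K$.

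Let $O\subset\mathbb X^o$ be a closed ball centered at $x$. Let $\tau$ be the minimum of $1$ and the time at which $x+B$ hits $\partial O$. We claim that

$$V(x)\le\mathbb E\Big[\int_0^\tau e^{-\beta s}\ell(x+B_s)\,ds+e^{-\beta\tau}V(x+B_\tau)\Big]. \tag{4.4}$$

Partition $O$ into finitely many Borel sets $O_i$ of diameter at most $\delta$. Choose $x_i\in O_i$ and $\delta$-optimal controls $Y^i$ for $V(x_i)$, regarded as nonanticipating functionals of the Brownian path. Use no control before $\tau$. On $\{x+B_\tau\in O_i\}$, continue with $\kappa\delta\hat y+Y^i(B_{\tau+\cdot}-B_\tau)$. By Lemma 4.1 and the strong Markov property, this control is admissible, and its cost exceeds the right side of (4.4) by at most $o(1)$ as $\delta\to0$. This proves the claim.

If $(\mathcal L+\beta)\varphi(x)>\ell(x)$, choose $O$ so small that this inequality and $V\le\varphi$ hold on $O$. Since $\tau>0$, Itô's formula then contradicts (4.4). □

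Choose a smooth function $\zeta$, compactly supported in $\{|z-\xi|<1/\kappa\}$, with $\int\zeta^2=1$. For $v\in C(\mathbb X)$ and $\varepsilon\in(0,1]$, set

$$v_\varepsilon(x)=\int v(x+\varepsilon z)\zeta(z)^2\,dz.$$

Because the support of $\zeta$ lies in $\mathbb X^o$, the function $v_\varepsilon$ is defined and smooth on a neighborhood of $\mathbb X$. By (2.2), $1+\ell_\varepsilon\le e^{\omega(2\varepsilon)}(1+\ell)$ on $\mathbb X$.

LEMMA 4.3. *If $v$ is a subsolution, then*

$$(\mathcal L+\beta)v_\varepsilon\le\ell_\varepsilon,\qquad Dv_\varepsilon\in K\qquad\text{on }\mathbb X. \tag{4.5}$$

*Moreover, if $x,x+z\in\mathbb X$, then*

$$v(x)\le v(x+z)+c(z)\ \text{ for }z\in\mathbb U,\qquad v(x)\le v(x+z)\ \text{ for }z\in\mathbb F. \tag{4.6}$$

*In particular, $v\le v_1+C$.*

PROOF. In $\mathbb X^o$, the function $v$ satisfies in the viscosity sense each of the linear inequalities $(\mathcal L+\beta)v\le\ell$ and $-Gy\cdot Dv\le h(y)$, $y\in\mathbb Y$. By Ishii [13], a continuous viscosity subsolution of a linear degenerate elliptic equation with smooth coefficients and continuous right side is also a subsolution in the sense of distributions. The coefficients here are constant, so convolution gives (4.5).

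Integrating $Dv_\varepsilon\in K$ along the segment from $x$ to $x+z$ and letting $\varepsilon\to0$ gives (4.6). The last assertion follows because $c$ is bounded on the support of $\zeta$. □

LEMMA 4.4. *Let $w$ be $C^2$ near $\mathbb X$ and bounded below on $\mathbb X$. Suppose $Dw\in K$ and $(\mathcal L+\beta)w\le g$ on $\mathbb X$, where $g\ge0$ is continuous. For an admissible control on any system, let $\tau_n=n\wedge\inf\{t:|X_t|\ge n\}$. Then $\tau_n\to\infty$ almost surely, and*

$$w(x)\le\mathbb E\Big[\int_{[0,\tau_n]}e^{-\beta s}[g(X_s)\,ds+h(dY_s)]+e^{-\beta\tau_n}w(X_{\tau_n})\Big].$$

PROOF. RCLL paths are locally bounded, so $\tau_n\to\infty$. Apply Itô's formula to $e^{-\beta t}w(X_t)$. The stochastic integral stopped at $\tau_n$ has mean zero, since $X_{s-}$ is bounded on $[0,\tau_n]$. The continuous part $Y^c$ of $Y$ satisfies $-Dw\cdot G\,dY^c\le h(dY^c)$. By convexity of $\mathbb X$, each jump satisfies $w(X_{s-})-w(X_s)\le h(\Delta Y_s)$. These two contributions add up to $h(dY)$. □

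**5. Solvability.** Call $w$ a *classical subsolution* if it is $C^2$ near $\mathbb X$ and satisfies $(\mathcal L+\beta)w\le\ell$ and $Dw\in K$ on all of $\mathbb X$. It may take negative values. The following approximation is used both here and in Section 7.

PROPOSITION 5.1. *Let $v$ be a subsolution with $v\le C(1+\ell)$. Then $v$ is the pointwise limit of a sequence of classical subsolutions, each bounded on $\mathbb X$. If $\log(1+v)$ is uniformly continuous, they can be chosen to be at most $v$.*

PROOF. Given $\delta\in(0,1)$, choose $\varepsilon\le\delta$ such that $1+\ell_\varepsilon\le(1+\delta/2)(1+\ell)$. If $\log(1+v)$ is uniformly continuous, require also that $1+v_\varepsilon\le(1+\delta)(1+v)$. We have

$$Dv_\varepsilon(x)=-2\varepsilon^{-1}\int v(x+\varepsilon z)\zeta(z)D\zeta(z)\,dz.$$

Since $0\le v\le C(1+\ell)$, the Cauchy–Schwarz inequality and (2.2) give

$$|Dv_\varepsilon|^2\le C\varepsilon^{-2}v_\varepsilon(1+\ell),\qquad v_\varepsilon\le C(1+\ell). \tag{5.1}$$

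Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[2,\infty)$, with $|\chi'|\le1$. For $L\ge1$, define $F$ by $F(r)=r$ for $r\le L$ and $F'(r)=\chi(L^{-1}\log(r/L))$ for $r>L$. On $[0,\infty)$, the function $F$ is bounded and satisfies

$$0\le F'\le1,\qquad 0\le-rF''(r)\le\frac1L,\qquad F(r)-rF'(r)=-\int_0^r sF''(s)\,ds\le\frac rL.$$

By (4.5) and (5.1), with $F$ and its derivatives evaluated at $v_\varepsilon$,

$$\begin{aligned}(\mathcal L+\beta)F(v_\varepsilon)&=F'\,(\mathcal L+\beta)v_\varepsilon-\tfrac12F''\,Dv_\varepsilon\cdot\Sigma Dv_\varepsilon+\beta(F-v_\varepsilon F')\\&\le\ell_\varepsilon+C\varepsilon^{-2}L^{-1}(1+\ell).\end{aligned}$$

Choose $L\ge1/\delta$ so large that the right side is at most $\ell+\delta(1+\ell)$, and put

$$w=\frac{F(v_\varepsilon)-\delta(1\vee\beta^{-1})}{1+\delta}.$$

Then $w$ is bounded and $(\mathcal L+\beta)w\le\ell$. Also $Dw\in K$, since $K$ is convex and contains $0$. As $\delta\to0$, $w\to v$ pointwise. In the uniformly continuous case, $w\le(v_\varepsilon-\delta)/(1+\delta)\le v$. □

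PROPOSITION 5.2. *Every subsolution $v$ with $v\le C(1+\ell)$ satisfies $v\le\overline V$. In particular, $V=\overline V$.*

PROOF. If $w$ is a bounded classical subsolution, Lemma 4.4 with $n\to\infty$ gives $w(x)\le J(x,Y)$ for every admissible control on every system. Proposition 5.1 then gives $v\le\overline V$. By Lemmas 4.1 and 4.2, this applies to $v=V$. □

PROPOSITION 5.3. *$V$ is a supersolution.*

PROOF. Otherwise there are $x_0\in\mathbb X$ and $\varphi$ such that $V-\varphi$ has a local minimum, equal to zero, at $x_0$, while

$$(\mathcal L+\beta)\varphi(x_0)<\ell(x_0),\qquad \mathcal H(D\varphi(x_0))<0.$$

For small $r$ and then small $\delta\in(0,r^4/16)$, the function $\tilde\varphi=\varphi+\delta-|x-x_0|^4$ satisfies both strict inequalities on $\mathbb X\cap\{|x-x_0|\le r\}$. It lies below $V$ on the part of this set where $|x-x_0|\ge r/2$.

Let $v=V\vee\tilde\varphi$ on this set, and $v=V$ elsewhere. Then $v$ is a subsolution, $v\le C(1+\ell)$, and $v(x_0)>V(x_0)$. This contradicts Proposition 5.2. □

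Since $1+\ell(x)\le Ce^{\omega(|x|)}$, the function $V$ is subcritical. Part (i) of Theorem 2.1 is proved.

**6. Growth at infinity.** Part (ii) of Theorem 2.1 follows from Proposition 5.2 and the next result.

PROPOSITION 6.1. *Every subcritical subsolution $v$ satisfies $v\le C(1+\ell)$ for some $C$.*

The main step is the following lemma.

LEMMA 6.1. *Let $\lambda>0$ and $p_1,\dots,p_n\in\mathbb R^k$ satisfy*

$$p_i\cdot\xi=1,\qquad\Lambda(\lambda p_i)\le\beta,\qquad \mathbb U_0:=\{z:p_i\cdot z\ge0\text{ for all }i\}\subset\mathbb U.$$

*If $v$ is a subsolution and $\liminf_{t\to\infty}e^{-\lambda t}v(t\xi)=0$, then $v(t\xi)=O(e^{\nu t})$ for every $\nu>0$.*

PROOF. Let $N(x)=\max_ip_i\cdot x$, so that $N(x)\xi-x\in\mathbb U_0$. Let $\pi$ be the orthogonal projection onto $\xi^\perp$. Choose $r>0$ so small that the cone

$$\mathbb X_0=\{x:|\pi x|\le r\,x\cdot\xi\}$$

lies in $\mathbb X$, and $N(x)\ge|x|/2$ on $\mathbb X_0$. Since $\mathbb U_0$ is finitely generated, $c(z)\le C|z|$ on $\mathbb U_0$.

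*Step 1: Jumps from the boundary.* We claim that there are $\delta\in(0,1)$ and $C$ with the following property. For each nonzero $x\in\partial\mathbb X_0$ there is $z=z(x)\in\mathbb U_0$ such that

$$x+z\in\mathbb X_0,\qquad |z|\le C|x|,\qquad|\pi(x+z)|\le\tfrac34|\pi x|, \tag{6.1}$$

and, for each $i$,

$$p_i\cdot z=0\qquad\text{or}\qquad p_i\cdot(x+z)\le(1-\delta)N(x). \tag{6.2}$$

For a unit vector $\bar x\in\partial\mathbb X_0$, take $\bar z=\frac12(N(\bar x)\xi-\bar x)$. Then $\bar x+\bar z\in\mathbb X_0^o$ and $\pi(\bar x+\bar z)=\frac12\pi\bar x\neq0$. If $p_i\cdot\bar x=N(\bar x)$, then $p_i\cdot\bar z=0$. Otherwise $p_i\cdot(\bar x+\bar z)<N(\bar x)$.

Hence the same $\bar z$ satisfies (6.1) and (6.2), with some $\delta>0$, for all unit vectors $x\in\partial\mathbb X_0$ near $\bar x$. A finite cover and homogeneity prove the claim. Note that (6.2) implies $N(x+z)\le N(x)$.

*Step 2: Barriers.* Put $\mu=(1-\delta)\lambda$ and

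$$S_a(x)=\sum_{i=1}^ne^{ap_i\cdot x},\qquad Q(x)=\cosh(\varepsilon|\pi x|).$$

Then $(\mathcal L+\beta)S_\lambda\ge0$. For $0<a\le\mu$, convexity gives $\Lambda(ap_i)\le(1-\delta)\beta$. The function $Q$ is smooth, with $|DQ|\le\varepsilon Q$ and $\|D^2Q\|\le\varepsilon^2Q$. We can therefore fix $\varepsilon>0$ such that

$$(\mathcal L+\beta)(S_aQ)\ge\tfrac12\delta\beta\,S_aQ,\qquad0<a\le\mu. \tag{6.3}$$

On $\partial\mathbb X_0$, $|\pi x|$ is a fixed positive multiple of $|x|$. So (6.1) gives $t_0>0$ such that $Q(x)\ge2nQ(x+z)$ for $x\in\partial\mathbb X_0$ with $|x|\ge t_0$. Also $S_a(x)\ge e^{aN(x)}$ and $S_a(x+z)\le ne^{aN(x)}$. For such $x$, therefore,

$$(S_aQ)(x)-(S_aQ)(x+z)\ge ne^{aN(x)}. \tag{6.4}$$

By (6.2), $S_\lambda(x+z)-S_\lambda(x)\le ne^{\mu N(x)}$. It follows that $\Psi=S_\lambda+S_\mu Q$ satisfies

$$(\mathcal L+\beta)\Psi\ge0,\qquad\Psi(x+z)\le\Psi(x)\quad\text{for }x\in\partial\mathbb X_0,\ |x|\ge t_0. \tag{6.5}$$

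Fix $\nu\in(0,\mu]$ and let $\Theta=AS_\nu Q$. Since $\ell$ grows subexponentially and $N(x)\ge|x|/2$ on $\mathbb X_0$, we can choose $A$ so large that, on $\mathbb X_0$:

- $(\mathcal L+\beta)\Theta>\ell$, by (6.3);
- $\Theta(x)\ge v(x)$ when $|x|\le t_0$;
- $Ae^{\nu N(x)}>c(N(x)\xi-x)$, and $Ae^{\nu N(x)}>c(z(x))$ when $x\in\partial\mathbb X_0\setminus\{0\}$.

*Step 3: Maximum principle.* For $R>0$, let $\eta=e^{-\lambda R}v(R\xi)$ and $\Phi=\eta\Psi+\Theta$. Suppose that $v-\Phi$ has a positive maximum over the compact set $\mathbb X_0\cap\{N\le R\}$, attained at $x$. Then $|x|>t_0$.

If $N(x)=R$, then (4.6) gives

$$v(x)\le v(R\xi)+c(R\xi-x)\le\Phi(x),$$

a contradiction. If $x\in\partial\mathbb X_0$, then $x+z$ lies in the same compact set. By (4.6), (6.4) and (6.5),

$$(v-\Phi)(x+z)\ge(v-\Phi)(x)-c(z)+Ane^{\nu N(x)}>(v-\Phi)(x),$$

again a contradiction. In the remaining case $x$ is an interior point, and the subsolution property gives

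$$\beta(v-\Phi)(x)\le\ell(x)-(\mathcal L+\beta)\Phi(x)<0,$$

which is also impossible.

Hence $v\le\eta\Psi+\Theta$ on $\mathbb X_0\cap\{N\le R\}$, with $\Psi$ and $\Theta$ independent of $R$. Let $R\to\infty$ along a sequence on which $\eta\to0$. This yields $v(t\xi)\le\Theta(t\xi)=Ane^{\nu t}$. □

PROOF OF PROPOSITION 6.1. By Lemma 4.3, it is enough to bound $v_1$.

Suppose first that $\lambda^*=\infty$. Then $\Sigma p=0$ and $b\cdot p\le0$ for all $p\in\mathbb U^*$. Since $\mathbb U^{**}=\mathbb U$, the cone $\mathbb U$ contains $-b$ and $\pm\sigma_j$, where the $\sigma_j$ are the columns of $\Sigma^{1/2}$. By (4.6), $v$ is Lipschitz in each direction $\sigma_j$. Therefore

$$\operatorname{trace}(\Sigma D^2v_1)=\sum_j(\sigma_j\cdot D)^2v_1$$

is bounded. Also $b\cdot Dv_1\le c(-b)$. Now (4.5) gives $\beta v_1\le\ell_1+C$, as required.

Next let $\lambda^*<\infty$. The set $P=\{p\in\mathbb U^*:p\cdot\xi=1\}$ is nonempty, compact and convex. For $0\le\lambda<\lambda^*$, we have $\Lambda(\lambda p)<\beta$ on $P$.

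In case (b) of Definition 2.3, apply Lemma 6.1 with $\lambda=\lambda^*$ and the vertices of $P$. In case (a), use instead the vertices of a polytope in $\{p\cdot\xi=1\}$ that contains $P$, and is so close to $P$ that $\Lambda(\lambda p)\le\beta$ on it. In both cases $\mathbb U_0\subset P^*=\mathbb U$, so the lemma applies.

By (4.1) and (4.6), $v(x)\le v(\kappa|x|\xi)+C|x|$. Thus $v_1(x)=O(e^{\nu|x|})$ for every $\nu>0$. Apply Lemma 4.4 with $w=v_1$, $g=\ell_1$ and $Y=Y^0$. By (4.2) and dominated convergence, the terminal term tends to zero. Since $\ell_1\le C(1+\ell)$, Lemma 4.1 gives

$$v_1(x)\le C(1+J(x,Y^0))\le C(1+\ell(x)).\qquad\square$$

PROOF OF THEOREM 2.1(iii). Choose $q\in\mathbb U^*$ with $q\cdot\xi=\lambda^*$ and $\Lambda(q)\ge\beta$. For $M\ge1$ and $\theta\ge0$, put

$$\ell^{M,\theta}(x)=\ell(x)+\theta(e^{q\cdot x}\wedge M).$$

The added term is bounded and Lipschitz, so $\ell^{M,\theta}$ satisfies (2.2) and (2.3) with a suitable modulus. By part (i), its value function $V^{M,\theta}\ge V$ solves the corresponding equation.

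Every state process starting at $0$ satisfies $q\cdot X_t\ge q\cdot B_t$. Therefore

$$V^{M,\theta}(0)\ge\theta a_M,\qquad a_M=\mathbb E\int_0^\infty e^{-\beta t}(e^{q\cdot B_t}\wedge M)\,dt>0.$$

As $M\to\infty$, $a_M$ increases to $\int_0^\infty e^{(\Lambda(q)-\beta)t}dt=\infty$. The map $\theta\mapsto V^{M,\theta}(0)$ is Lipschitz and equals $V(0)$ at $\theta=0$. Hence there are $\theta_M\le(V(0)+1)/a_M$ such that $u^M=V^{M,\theta_M}$ satisfies $u^M(0)=V(0)+1$. In particular, $\theta_M\to0$.

For all $M$ and $\theta$, and all $x,x+z\in\mathbb X$,

$$1+\ell^{M,\theta}(x+z)\le e^{\omega(|z|)\vee(q\cdot z)}(1+\ell^{M,\theta}(x)). \tag{6.6}$$

A control admissible for $0$ is admissible for every $x\in\mathbb X$, and its state process is translated by $x$. Thus

$$u^M(x)\le e^{\omega(|x|)\vee(q\cdot x)}(V(0)+1+\beta^{-1}). \tag{6.7}$$

The proof of (4.3) uses only (2.2). By (6.6), it applies to all these costs with the common modulus $\omega(r)\vee|q|r$. So the functions $u^M$ are locally bounded and locally equicontinuous, and a subsequence converges locally uniformly on $\mathbb X$ to some $u$.

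Since $\ell^{M,\theta_M}\to\ell$ locally uniformly, stability of viscosity inequalities on $\mathbb X^o$ and on $\mathbb X$ ([7], Section 6) shows that $u$ is a solution. Finally, $u\ge V$ and $u(0)=V(0)+1$, and (6.7) gives $u(t\xi)=O(e^{\lambda^*t})$. □

**7. Uniqueness.** We first prove a comparison result that imposes no growth condition on the supersolution.

PROPOSITION 7.1. *Assume $\inf\mathcal H<0$. Let $u$ be a supersolution, and let $v$ be a subcritical subsolution with $\log(1+v)$ uniformly continuous. If $\liminf_n[u(x_n)-v(x_n)]\ge0$ along every escape sequence for $u$, then $v\le u$.*

PROOF. By Propositions 6.1 and 5.1, it suffices to show that $w\le u$ for every bounded classical subsolution $w\le v$.

The function $\gamma$ is nonnegative and Lipschitz, and $-D\gamma\in K$ almost everywhere. Its mollification $\gamma_1$ has bounded first and second derivatives. So, for a large constant $A$, the function $\phi=-\gamma_1-A$ is a classical subsolution with $\phi\le-\gamma-1$. For $\theta\in(0,1)$, the classical subsolution $w^\theta=(1-\theta)w+\theta\phi$ satisfies

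$$w^\theta\le v-\theta,\qquad w^\theta\le\sup|w|-\theta\gamma.$$

Suppose that $w^\theta(x_n)\ge u(x_n)$ with $|x_n|\to\infty$. The second inequality makes $x_n$ an escape sequence for $u$, and the first then contradicts the hypothesis. Hence there is $R$ such that $w^\theta<u$ for $|x|\ge R$.

Suppose now that $m=\sup(w^\theta-u)>0$. Choose $p_0$ with $\mathcal H(p_0)<0$, and put $\psi(x)=(1-s)w^\theta(x)+sp_0\cdot x$. For small $s>0$, the maximum of $\psi-u$ over $\mathbb X\cap\{|x|\le R\}$ is at least $m/2$, and is attained at a point $x$ with $|x|<R$. By convexity, $\mathcal H(D\psi(x))\le s\mathcal H(p_0)<0$. The supersolution property, which holds also on $\partial\mathbb X$, therefore gives

$$\ell(x)\le\beta u(x)+\mathcal L\psi(x)\le(\mathcal L+\beta)\psi(x)-\beta m/2\le\ell(x)+Cs-\beta m/2,$$

with $C$ independent of $s$. This is impossible for small $s$. Thus $w^\theta\le u$, and we let $\theta\to0$. □

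PROOF OF THEOREM 2.1(iv). The conditions are necessary, by part (i). Conversely, a subcritical solution satisfying (2.5) is at most $V$ by part (ii), and at least $V$ by Proposition 7.1. If $u+\gamma\to\infty$, there are no escape sequences, so (2.5) holds.

It remains to deduce (2.5) from (2.6) when $\mathbb X=\{x:a_i\cdot x\ge0,\ i\le m\}$ and $K$ is polyhedral. Let $x_n$ be an escape sequence for $u$. It suffices to obtain the inequality in (2.5) along some subsequence.

The cone generated by $K$ is generated by finitely many vectors $q_j\in K$ with $|q_j|\le1$. Thus $\mathbb F$ is defined by the inequalities $a_i\cdot x\ge0$ and $q_j\cdot x\ge0$. Hoffman's theorem [11] bounds the distance from a point to a nonempty polyhedron by a constant times the largest violation of its defining inequalities. Hence

$$\operatorname{dist}(x_n,\mathbb F)\le C\gamma(x_n)\le C.$$

Expand the nearest point of $\mathbb F$ in a finite set of nonzero generators $g_j$ of $\mathbb F$. After passing to a subsequence and absorbing the bounded coefficients, we obtain

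$$x_n=d_n+\sum_{j\in I}t_{nj}g_j,\qquad d_n\to d_\infty,\qquad t_{nj}\to\infty\quad(j\in I),$$

with $I\ne\varnothing$. Put $f=\sum_{j\in I}g_j$. This vector is nonzero, because $\mathbb F$ contains no line.

If $a_i\cdot f=0$, then $a_i\cdot g_j=0$ for all $j\in I$, so $a_i\cdot d_n=a_i\cdot x_n\ge0$. For the other indices, $a_i\cdot f>0$. Hence there is $t_0\ge0$ such that $y_n=d_n+t_0f\in\mathbb X$ for all $n$. Let $y=\lim y_n$.

For fixed $t\ge0$ and large $n$, we have $x_n-(y_n+tf)\in\mathbb F$. By (4.6) and continuity of $u$,

$$\liminf_n u(x_n)\ge\lim_{t\to\infty}u(y+tf). \tag{7.1}$$

On the other hand, $y_n+t_nf-x_n\in\mathbb F$ for $t_n=\max_jt_{nj}$. By (4.6) and uniform continuity of $\log(1+V)$,

$$1+V(x_n)\le1+V(y_n+t_nf)\le(1+o(1))\Big(1+\lim_{t\to\infty}V(y+tf)\Big). \tag{7.2}$$

Since $u(x_n)$ is bounded, (7.1) and (2.6) show that both ray limits are finite. Combining (7.1), (7.2) and (2.6) proves (2.5). □

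PROOF OF THEOREM 2.1(v). If $\mathbb F=\{0\}$, then $\gamma$ is at least a positive multiple of $|x|$ on $\mathbb X$. If also $\inf\mathcal H<0$, uniqueness follows from part (iv).

For the converse, it suffices to show that $0$ is a solution when either condition fails. It is a subsolution because $\ell\ge0$ and $0\in K$. If $\inf\mathcal H\ge0$, it is clearly a supersolution.

Suppose instead that $f\in\mathbb F\setminus\{0\}$, and let $-\varphi$ have a local minimum at $x\in\mathbb X$. Since $x+tf\in\mathbb X$ for $t\ge0$, the vector $p=D\varphi(x)$ satisfies $p\cdot f\le0$. If $\mathcal H(p)<0$, then $p-sf\in K$ for small $s>0$, while $(p-sf)\cdot f<0$. This contradicts $f\in K^*$. Hence $\mathcal H(p)\ge0$, and $0$ is a supersolution. □
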